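\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}

\title{Binary linear covering codes need not be normal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A binary code with covering radius $R$ is normal if one of its coordinates has norm at most $2R+1$. Graham and Sloane introduced this property in 1985 as the hypothesis of their amalgamated direct sum construction of covering codes. It has been a long-standing question whether every binary linear code has it. We show that the answer is no. We give a $[40,6,16]$ code with covering radius $17$ in which every coordinate has norm at least $36$. The dimension is the smallest possible, because linear codes of dimension at most $5$ are known to be normal. The failure can also be arbitrarily large: from the projective planes $\PG(2,4^t)$ we construct linear codes of length $n$ in which every coordinate has norm at least $2R+(1-o(1))n^{1/3}$. Finally, we construct nonlinear binary codes that are not even subnormal. No proof uses a computer.
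\end{abstract}

\section{Introduction}

Let $C\subseteq\F_2^n$ be a binary code with covering radius $R$, so that $R=\max_x d(x,C)$. For a coordinate $h$ that is not constant on $C$, let $C^{h}_0$ and $C^{h}_1$ be the sets of codewords with $c_h=0$ and with $c_h=1$. The \emph{norm} of $h$ is
\[
 N^{(h)}=\max_{x\in\F_2^n}\bigl(d(x,C^{h}_0)+d(x,C^{h}_1)\bigr).
\]
The coordinate is \emph{acceptable} if $N^{(h)}\le 2R+1$. The code is \emph{normal} if it has an acceptable coordinate, and \emph{abnormal} otherwise~\cite{gs,chll}.

The norm matters because long covering codes are usually assembled from short ones. The direct sum of two codes has covering radius $R+R'$. Graham and Sloane~\cite{gs} showed that two linear codes can instead be glued along acceptable coordinates. This saves one coordinate and one dimension, and the covering radius is still at most $R+R'$. Norms also govern the blockwise direct sum, which Struik~\cite{struik} used for binary codes with covering radius $2$ and density tending to $1$. Maharaj~\cite{maharaj} recently obtained quaternary codes of density about $9/8$ from the Preparata codes, lengthened them by direct sums, and asked whether blockwise direct sums could do better.

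The basic question about the norm is whether its hypothesis ever fails: \emph{is every binary linear code normal?} It goes back to~\cite{gs}; see~\cite[Chapter~4]{chll} for its history. A binary linear code is known to be normal if its dimension is at most $5$~\cite{ks}, if its minimum distance is at most $4$ or its covering radius is at most $3$~\cite{hou,chll}, or if it is quasi-perfect~\cite{houqp}. Abnormal nonlinear codes were found by Frankl (see~\cite{ks}), and further examples are in~\cite{vanwee,egh}. Over larger alphabets the corresponding property fails already for Hamming codes~\cite{lvw}. We know of no earlier example of an abnormal binary linear code.

\paragraph{Main result.} The codes $\cC_q$ and $\cK$ below are defined in Sections~\ref{sec:codes} and~\ref{sec:six}.

\begin{theorem}\label{thm:intro}
There are abnormal binary linear codes. More precisely:
\begin{enumerate}
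\item[(a)] For $q=4^t$ with $t\ge8$, the binary linear code $\cC_q$ has length $q^3+q^2+q$, and each of its coordinates has norm at least $2R+q-3\sqrt q-3$, where $R$ is its covering radius.
\item[(b)] The binary linear $[40,6,16]$ code $\cK$ has covering radius $17$, and each of its coordinates has norm at least $36$.
\end{enumerate}
\end{theorem}

This has the following consequences and complements.
\begin{itemize}
\item \textbf{No additive constant suffices.} By (a), there is no constant $c$ such that every binary linear code has a coordinate of norm at most $2R+c$. The excess can be $(1-o(1))n^{1/3}$ (Section~\ref{sec:codes}).
\item \textbf{The smallest dimension.} By (b) and the theorem of Kilby and Sloane~\cite{ks}, the least dimension of an abnormal binary linear code is exactly $6$ (Section~\ref{sec:six}).
\item \textbf{Amalgamated direct sums.} The conclusion of the Graham--Sloane construction fails together with its hypothesis. However two copies of one of our codes are glued, the covering radius exceeds that of their direct sum (Section~\ref{sec:ads}).
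\item \textbf{Subnormality.} A code is \emph{subnormal} if it has some partition $C=C_0\cup C_1$, not necessarily given by a coordinate, with $d(x,C_0)+d(x,C_1)\le2R+1$ for all $x$. Honkala~\cite{honkala} proved that all binary codes with $R=1$ are subnormal. To our knowledge the general case was open. We construct nonlinear binary codes that are not subnormal (Section~\ref{sec:sub}).
\end{itemize}

Both linear constructions use the same idea. The coordinates are split into blocks, and a block corresponds to a point of a small geometry whose lines are parity checks. Putting a large weight on one coordinate lets a word violate many checks through one point at once. Parseval's identity prevents an ordinary word from doing the same.

\section{Correlations and Walsh coefficients}\label{sec:prelim}

We pass from distances to correlations in the usual way. For a binary linear code $C$ of length $n$ and a real vector $y\in\RR^n$, put
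\[
 M(y)=\max_{c\in C}\sum_i y_i(-1)^{c_i}.
\]
If $y_i=(-1)^{x_i}$ for a binary word $x$, then $M(y)=n-2d(x,C)$. Hence
\begin{equation}\label{eq:radius}
 2R=n-\min_{y\in\{\pm1\}^n}M(y).
\end{equation}
Call $y$ \emph{weighted at $h$} if $y_i=\pm1$ for all $i\ne h$, with no restriction on $y_h$. An integer weight amounts to repeating the coordinate, an operation studied in~\cite{sloane,ks}.

\begin{lemma}\label{lem:weight}
Let $h$ be a coordinate that is not constant on $C$. If $y$ is weighted at $h$, then $N^{(h)}\ge n-M(y)$.
\end{lemma}

\begin{proof}
Write $y_i=(-1)^{x_i}$ for $i\ne h$. For $a\in\{0,1\}$ let $f_a$ be the distance from $x$ to $C^h_a$ on the coordinates other than $h$. Then $M(y)\ge n-1-2f_0+y_h$ and $M(y)\ge n-1-2f_1-y_h$. Adding gives $f_0+f_1+1\ge n-M(y)$. For either value of $x_h$, the left side equals $d(x,C^h_0)+d(x,C^h_1)$.
\end{proof}

All our linear codes have the following form. Let $B\subseteq\F_2^P$ be a linear code with coordinate set $P$. Let $V=\F_2^s$ and $q=2^s$. Define a linear code with coordinate set $P\times V$ by
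\[
 C(B,s)=\bigl\{(b_p+v\cdot x)_{(p,x)\in P\times V}:\ b\in B,\ v\in V\bigr\}.
\]
It has length $q|P|$ and dimension $\dim B+s$. A vector $y$ on $P\times V$ consists of \emph{blocks} $y_p:V\to\RR$. With $\chi_v(x)=(-1)^{v\cdot x}$, the \emph{Walsh coefficients} of a block are $J_p(v)=\sum_x y_p(x)\chi_v(x)$. Then
\begin{equation}\label{eq:sectors}
 M(y)=\max_{v\in V}\ \max_{b\in B}\ \sum_{p\in P}J_p(v)(-1)^{b_p}.
\end{equation}
We need four standard facts.
\begin{itemize}
\item[(W1)] If $y_p$ takes values $\pm1$, then $\sum_v J_p(v)^2=q^2$.
\item[(W2)] If $y_p=\pm\chi_v$, then $J_p(v)=\pm q$ and the other coefficients vanish.
\item[(W3)] If $y_p(x_0)=q-1$ and $y_p(x)=-1$ for $x\ne x_0$, then $J_p(0)=0$ and $J_p(v)=q\chi_v(x_0)$ for $v\ne0$.
\item[(W4)] If $s$ is even, the bent function $y_p(x)=(-1)^{x_1x_2+\dots+x_{s-1}x_s}$ has $|J_p(v)|=\sqrt q$ for all $v$.
\end{itemize}

The next lemma bounds the inner maximum in~\eqref{eq:sectors} from both sides. For $T\subseteq P$, let $\delta(T)$ be the dimension of the space of words of $B^\perp$ with support in $T$.

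\begin{lemma}\label{lem:inner}
Let $J\in\RR^P$.
\begin{enumerate}
\item[(a)] Let $L$ be the support of a word of $B^\perp$. If $|J_p|=q$ for all $p\in L$ and $\prod_{p\in L}J_p<0$, then $\sum_{p\in L}J_p(-1)^{b_p}\le q(|L|-2)$ for every $b\in B$.
\item[(b)] There is $b\in B$ with
\[
 \sum_{p}J_p(-1)^{b_p}\ \ge\ \sum_p|J_p|-2\int_0^\infty\delta\bigl(\{p:|J_p|>\theta\}\bigr)\,d\theta .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), $\prod_{p\in L}(-1)^{b_p}=1$. So the terms of the sum have negative product, and at least one of them is $-q$.

For (b), list $P$ so that $|J_p|$ is nonincreasing. Mark a point if it is the last point in the support of some nonzero word of $B^\perp$. By Gaussian elimination, an initial segment $T$ of the list contains exactly $\delta(T)$ marked points. Therefore the integral equals the sum of $|J_p|$ over the marked points. No nonzero word of $B^\perp$ is supported on the unmarked points, so $B$ takes every possible pattern of values there. Choose $b$ with $J_p(-1)^{b_p}=|J_p|$ at all unmarked points. Each marked point then loses at most $2|J_p|$.
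\end{proof}

\section{The codes \texorpdfstring{$\cC_q$}{Cq} and their covering radius}\label{sec:codes}

\begin{definition}
Let $q=2^s$ with $s$ even and $s\ge16$. Let $P$ be the point set of $\PG(2,q)$, and let $D\subseteq\F_2^P$ be the code spanned by the incidence vectors of the lines. Set $B=D^\perp$ and $\cC_q=C(B,s)$.
\end{definition}

The length of $\cC_q$ is $n=q^3+q^2+q$. No coordinate is constant, since $B$ contains the sum of any two lines. The facts we need about $D=B^\perp$ are classical; see~\cite{ak}. We include short proofs.

\begin{lemma}\label{lem:plane}
\begin{enumerate}
\item[(a)] $\delta(T)\le|T|/64$ for every $T\subseteq P$.
\item[(b)] The supports of any two words of odd weight in $D$ intersect.
\item[(c)] If $|T|<2q$, then $T$ supports at most one nonzero word of $D$, and such a word has odd weight.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda$ be a nonzero linear form in $X_1,X_2,X_3$ over $\F_q$. The incidence vector of the line $\lambda=0$ is the function $1+\lambda^{q-1}$ on $P$.

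(a) The product $\lambda^{q-1}=\prod_{i=0}^{s-1}\lambda^{2^i}$ expands into a fixed set of $3^s$ monomials of degree $q-1$. Thus $\dim D\le3^s+1$, and $\dim D/|P|\le(3/4)^s\le1/64$. Let $I$ be an information set of $D$. For every collineation $g$ the set $gI$ is also an information set, so $\delta(T)\le|T\cap gI|$. Collineations are transitive on points, so averaging over $g$ gives $\delta(T)\le|T|\dim D/|P|$.

(b) A line has an odd number of points, and any two lines, equal or not, share an odd number of points. By bilinearity, $w\cdot w'\equiv\wt(w)\wt(w')\pmod2$ for all $w,w'\in D$.

(c) Every subspace of dimension $2$ contains a nonzero word of even weight. So it suffices to show that such a word $w\in D$ has weight at least $2q$. By the congruence in (b), its support meets each line in an even number of points.

Suppose first that the support meets every line. It is not all of $P$, because $|P|$ is odd. The $q+1$ lines through a point outside it then show that $\wt(w)\ge2q+2$.

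Otherwise we may assume that $w$ vanishes on the line $X_3=0$. Since $w$ is a sum of an even number of lines, it is given by a form $f$ of degree $q-1$. This form has $q+1$ zeros on the line, so $f=X_3f'$. The nonzero polynomial $f'(X_1,X_2,1)$ has degree at most $q-2$, and hence at most $(q-2)q$ zeros in $\F_q^2$. So $\wt(w)\ge2q$.
\end{proof}

\begin{theorem}\label{thm:main}
The code $\cC_q$ has the following properties.
\begin{enumerate}
\item[(a)] For every coordinate $h$ there is a vector $y$, weighted at $h$, with $y_h=q-1$ and $M(y)\le q^2+\sqrt q$.
\item[(b)] Every $y\in\{\pm1\}^n$ has $M(y)\ge q^2+q-2\sqrt q-3$.
\item[(c)] The covering radius $R$ and the norm of every coordinate $h$ satisfy
\[
 q^3-\sqrt q+2\le 2R\le q^3+2\sqrt q+3,\qquad N^{(h)}\ge q^3+q-\sqrt q .
\]
\end{enumerate}
In particular $N^{(h)}\ge 2R+q-3\sqrt q-3$ for every $h$.
\end{theorem}

\begin{proof}
(a) Let $h=(p_0,x_0)$, and give $p_0$ the block in (W3). Choose $q-1$ of the lines through $p_0$, and label them $L_v$ with $v\in V\setminus\{0\}$. Give each point of $L_v\setminus\{p_0\}$ the block $\pm\chi_v$, choosing the signs so that $\prod_{p\in L_v}J_p(v)<0$.

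The other two lines through $p_0$ contain the remaining $2q$ points. Give $q-1$ of these points the blocks $\chi_v$ with $v\ne0$, one each. Give $q$ of them the block $\chi_0$. Give the last point the bent block in (W4).

Now apply~\eqref{eq:sectors}. For $v\ne0$, the line $L_v$ contributes at most $q(q-1)$ by Lemma~\ref{lem:inner}(a). One further point contributes at most $q$, and the bent block at most $\sqrt q$. For $v=0$, there are $q$ points contributing at most $q$ each, together with the bent block. In both cases the total is at most $q^2+\sqrt q$.

\medskip
(b) Let $y\in\{\pm1\}^n$. We may assume that $M(y)\le q^2+q$. Put $a_p(v)=|J_p(v)|/q$. By (W1), $0\le a_p(v)\le1$ and $\sum_v a_p(v)^2=1$. So the sums $\ell_p=\sum_v a_p(v)$ satisfy $1\le\ell_p\le\sqrt q$. For $v\in V$ put
\[
 \nu_v=\frac1q\max_{b\in B}\sum_pJ_p(v)(-1)^{b_p},\qquad
 m_v=\sum_p a_p(v),\qquad
 e_v=\sum_p a_p(v)\bigl(1-a_p(v)\bigr).
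\]
There are $q$ values of $v$, so $M(y)=q\max_v\nu_v\ge\sum_v\nu_v$. With $E=\sum_ve_v$ we also have
\begin{equation}\label{eq:mass}
 E=\sum_p(\ell_p-1),\qquad \sum_v m_v=|P|+E .
\end{equation}

\emph{Step 1: a bound for each $v$.} Fix $v$, and put $T_\theta=\{p:a_p(v)>\theta\}$. Lemma~\ref{lem:inner}(b) gives
\begin{equation}\label{eq:layer}
 \nu_v\ge m_v-2\int_0^1\delta(T_\theta)\,d\theta .
\end{equation}
Since $\int_0^1|T_\theta|\,d\theta=m_v$, Lemma~\ref{lem:plane}(a) shows that $\nu_v\ge\frac{31}{32}m_v$. We assumed $\nu_v\le q+1$, so $m_v\le\frac98q$. Hence the set $H=T_{3/4}$ has at most $\frac32q$ points.

If $|T_\theta|\ge2q$, then $|T_\theta|\le4|T_\theta\setminus H|$, and so $\delta(T_\theta)\le|T_\theta\setminus H|/16$. Moreover
\[
 \int_0^1|T_\theta\setminus H|\,d\theta=\sum_{p\notin H}a_p(v)\le4e_v .
\]
So these values of $\theta$ contribute at most $e_v/4$ to the integral in~\eqref{eq:layer}.

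Now consider the values of $\theta$ with $|T_\theta|<2q$ and $\delta(T_\theta)>0$. If there are none, put $\theta_v=0$. Otherwise, since the sets $T_\theta$ are nested, Lemma~\ref{lem:plane}(c) shows that they all have $\delta(T_\theta)=1$ and support the same word $w_v\in D$ of odd weight. Let $\theta_v$ be the least value of $a_p(v)$ on the support of $w_v$. All these $\theta$ are less than $\theta_v$, so they contribute at most $\theta_v$ to the integral. In either case
\[
 \nu_v\ge m_v-\tfrac12e_v-2\theta_v .
\]
Put $\Theta=\sum_v\theta_v$. Summing over $v$ and using~\eqref{eq:mass}, we get
\begin{equation}\label{eq:sum}
 M(y)\ge|P|+\tfrac12E-2\Theta .
\end{equation}

\emph{Step 2: comparing $\Theta$ with $E$.} Let $v\ne v'$, with $\theta_v$ and $\theta_{v'}$ positive. By Lemma~\ref{lem:plane}(b) the supports of $w_v$ and $w_{v'}$ share a point $p$, and there $\theta_v\theta_{v'}\le a_p(v)a_p(v')$. Summing over ordered pairs and using $\theta_v\le1$ gives
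\[
 \Theta^2-\Theta\ \le\ \sum_{v\ne v'}\theta_v\theta_{v'}\ \le\ \sum_p\sum_{v\ne v'}a_p(v)a_p(v')\ =\ \sum_p(\ell_p^2-1)\ \le\ \kappa E,
\]
where $\kappa=\sqrt q+1$. Substitute this in~\eqref{eq:sum} and minimize over $\Theta$:
\[
 M(y)\ \ge\ |P|+\frac{\Theta^2-(4\kappa+1)\Theta}{2\kappa}\ \ge\ |P|-\frac{(4\kappa+1)^2}{8\kappa}\ \ge\ |P|-2\sqrt q-4 .
\]
As $|P|=q^2+q+1$, this proves (b).

\medskip
(c) The upper bound on $2R$ follows from (b) and~\eqref{eq:radius}. Replacing $y_h=q-1$ by $1$ in the vector of (a) raises $M(y)$ by at most $q-2$, which gives the lower bound. The bound on the norm follows from (a) and Lemma~\ref{lem:weight}.
\end{proof}

\begin{remark}
The proof shows why the weight helps. The block in (W3) has Walsh coefficients of full size $q$ at $q-1$ frequencies, so it completes a violated check at each of them. A block with entries $\pm1$ has a coefficient of that size at one frequency at most. An ordinary word cannot get round this by using disjoint checks, because any two lines meet.
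\end{remark}

\section{An abnormal code of dimension \texorpdfstring{$6$}{6}}\label{sec:six}

The same mechanism works with blocks of length $4$ if we replace the points and lines of the plane by the edges and triangles of the complete graph $K_5$.

\begin{definition}
Let $P$ be the edge set of $K_5$, and let $B=\{(z_i+z_j)_{ij\in P}:z\in\F_2^5\}$ be its cut code. Set $\cK=C(B,2)$.
\end{definition}

The code $B$ has dimension $4$, with five words of weight $4$ and ten of weight $6$. Every triangle is the support of a word of $B^\perp$. So $\cK$ is a $[40,6,16]$ code with weight enumerator $1+5z^{16}+48z^{20}+10z^{24}$, and none of its coordinates is constant.

\begin{theorem}\label{thm:six}
The code $\cK$ has the following properties.
\begin{enumerate}
\item[(a)] For every coordinate $h$ there is a vector $y$, weighted at $h$, with $y_h=3$ and $M(y)\le4$.
\item[(b)] Every $y\in\{\pm1\}^{40}$ has $M(y)\ge6$.
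\end{enumerate}
Hence $\cK$ has covering radius $17$, and every coordinate has norm at least $36$.
\end{theorem}

\begin{proof}
(a) By the symmetry of $K_5$ we may take $h=(12,x_0)$. Call the nonzero vectors of $V=\F_2^2$ $v_3,v_4,v_5$. Give the edge $12$ the block in (W3). For $i=3,4,5$, give the edge $1i$ the block $-\chi_{v_i}(x_0)\chi_{v_i}$ and the edge $2i$ the block $\chi_{v_i}$. Give the edges $34,35,45$ the block $-\chi_0$.

The nonzero Walsh coefficients at $v_i$ lie on the triangle $12i$, and those at $0$ lie on the triangle $345$. In each case they are $\pm4$ and have negative product. By~\eqref{eq:sectors} and Lemma~\ref{lem:inner}(a), $M(y)\le4$.

\medskip
(b) Call an edge \emph{even} or \emph{odd} according to the parity of the number of entries $-1$ in its block. Put $A_{ij}(v)=J_{ij}(v)/2$. An even block is $\pm\chi_v$ for some $v$. So one of its four numbers $A_{ij}(v)$ is $\pm2$ and the others are $0$. An odd block is $\pm\chi_v$ times $(-1,1,1,1)$. So its four numbers $A_{ij}(v)$ are all $\pm1$, and their product is $-1$.

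Suppose that $M(y)<6$. By~\eqref{eq:sectors}, the integer-valued functions
\[
 f_v(\sigma)=\sum_{i<j}A_{ij}(v)\,\sigma_i\sigma_j,\qquad\sigma\in\{\pm1\}^5,
\]
are then all at most $2$. Let $G_v$ be the set of edges with $A_{ij}(v)\ne0$.

Consider an even edge $ij$, with $A_{ij}(v)=2\varepsilon$ and $\varepsilon=\pm1$. On the set where $\sigma_j=\varepsilon\sigma_i$, the function $f_v$ has mean $2$, so it is identically $2$. Comparing coefficients, $A_{kl}(v)=0$ and $A_{jk}(v)=-\varepsilon A_{ik}(v)$ for all distinct $k,l\notin\{i,j\}$. On the set where $\sigma_j=-\varepsilon\sigma_i$ we therefore have $f_v=-2+2\sum_{k\ne i,j}A_{ik}(v)\sigma_i\sigma_k$. It follows that $\sum_{k\ne i,j}|A_{ik}(v)|\le2$. So $G_v$ consists of the edge $ij$ together with one of the following:
\begin{itemize}
\item nothing else;
\item one path $ikj$ of even edges;
\item one or two paths $ikj$ of odd edges.
\end{itemize}

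\emph{Case 1: all edges are even.} The four sets $G_v$ partition the ten edges, and each is empty, an edge or a triangle. So they are three triangles and an edge. This is impossible: a union of edge-disjoint triangles has only even degrees, while $K_5$ minus an edge has two vertices of degree $3$.

\emph{Case 2: both kinds of edge occur.} The set $O$ of odd edges lies in every $G_v$. So for each even edge $ij$, the set $O$ consists of one or two paths of length $2$ from $i$ to $j$. Thus $O$ is a path of length $2$ or a $4$-cycle, and every even edge joins the ends of the path or is a diagonal of the cycle. That accounts for at most $6$ of the $10$ edges, a contradiction.

\emph{Case 3: all edges are odd.} The product of $A_{12}(v)A_{13}(v)A_{23}(v)$ over the four values of $v$ is $(-1)^3=-1$. So one of these four factors is $+1$. For that $v$, we can choose $\sigma_1,\sigma_2,\sigma_3$ so that the three terms of $f_v$ on the triangle $123$ are all $+1$. The mean of $f_v$ over $\sigma_4,\sigma_5$ is then $3$, a contradiction.

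This proves (b). Replacing $y_h=3$ by $1$ in (a) gives a vector in $\{\pm1\}^{40}$ with $M(y)\le6$. So $2R=40-6$ by~\eqref{eq:radius}, and $N^{(h)}\ge40-4$ by Lemma~\ref{lem:weight}.
\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:six} together prove Theorem~\ref{thm:intro}. Table~\ref{tab:word} shows the binary word produced by Theorem~\ref{thm:six}(a) for the first coordinate of $\cK$.

\begin{table}[ht]
\centering\small
\begin{tabular}{lcccccccccc}
\toprule
edge & 12 & 13 & 23 & 14 & 24 & 15 & 25 & 34 & 35 & 45\\
\midrule
block & 0111 & 1010 & 0101 & 1100 & 0011 & 1001 & 0110 & 1111 & 1111 & 1111\\
\bottomrule
\end{tabular}
\caption{A word at distance $19$ from the codewords of $\cK$ that begin with $0$, and at distance $17$ from those that begin with $1$. Each block is indexed by $00,01,10,11$.}\label{tab:word}
\end{table}

\section{Amalgamated direct sums}\label{sec:ads}

Let $h$ and $h'$ be coordinates of linear codes $C$ and $C'$. The \emph{amalgamated direct sum} along $h$ and $h'$ consists of the pairs $(c,c')$ with $c_h=c'_{h'}$, the common coordinate being written only once. If both coordinates are acceptable, its covering radius is at most $R+R'$~\cite{gs}. Taking $C'$ to be a repetition code shows that adding $2i$ further copies of an acceptable coordinate raises the covering radius by at most $i$. Both conclusions fail for our codes, whichever coordinates are used.

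\begin{proposition}\label{prop:ads}
Let $C$ be a binary linear code of length $n$ with no constant coordinate, and let $Y$ be a positive integer. Suppose that for every coordinate $h$ some vector $y$ weighted at $h$ has $y_h=Y$ and $M(y)\le\mu$.
\begin{enumerate}
\item[(a)] Adding $Y-1$ copies of any coordinate gives a code with covering radius at least $(n+Y-1-\mu)/2$.
\item[(b)] Every amalgamated direct sum of two copies of $C$ has covering radius at least $n-1-\mu$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (a), put the entry $1$ on each of the $Y$ copies of $h$, keep the other entries of $y$, and apply~\eqref{eq:radius}.

For (b), take the vectors $y$ and $y'$ given for $h$ and $h'$. Multiply $y'$ coordinatewise by $((-1)^{c_i})_i$ for a codeword $c$ with $c_{h'}=1$. By linearity this leaves $M(y')$ unchanged, and now $y'_{h'}=-Y$. For any word of the amalgamated direct sum, the weighted terms in its correlations with $y$ and $y'$ cancel. So its correlation with $(y,y')$ on the other $2n-2$ coordinates is at most $2\mu$. Its distance from the corresponding binary word is therefore at least $n-1-\mu$.
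\end{proof}

\begin{corollary}
Adding two copies of any coordinate to $\cK$ raises the covering radius from $17$ to $19$. Every amalgamated direct sum of two copies of $\cK$ has covering radius at least $35$, while the direct sum has covering radius $34$.

For $\cC_q$, adding $q-2$ copies of any coordinate raises the covering radius $R$ by $q-O(\sqrt q)$. Every amalgamated direct sum of two copies has covering radius at least $2R+q-O(\sqrt q)$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:ads} with Theorems~\ref{thm:six} and~\ref{thm:main}. Each added coordinate raises the covering radius by at most $1$.
\end{proof}

\section{Binary codes that are not subnormal}\label{sec:sub}

Let $K(n,R)$ be the least size of a binary code of length $n$ with covering radius at most $R$. Cohen, Lobstein and Sloane~\cite{cls} conjectured that $K(n+2,R+1)\le K(n,R)$ for $R<n$. If a code is subnormal, appending $00$ to the words of $C_0$ and $11$ to those of $C_1$ raises the covering radius by at most $1$. So the conjecture would follow if every binary code were subnormal. We show that this is false.

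\begin{theorem}\label{thm:sub}
For every $j\ge2$ there is a binary code $C$, with covering radius $R$, that has the following property. Whenever $C$ is partitioned into at most $2^j$ classes, there is a word $x$ with $d(x,C)=R$ such that all codewords at distance less than $R+j$ from $x$ lie in one class.
\end{theorem}

\begin{corollary}
For this code, every partition $C=C_0\cup C_1$ into nonempty sets has $d(x,C_0)+d(x,C_1)\ge2R+j$ for some $x$. So $C$ is not subnormal. Moreover, however $j$ symbols are appended to each codeword, the resulting code has covering radius $R+j$.
\end{corollary}

For the last statement, partition the codewords by the symbols appended to them, and follow $x$ by the complement of the suffix of its class.

As in the abnormal nonlinear codes of Frankl and van Wee~\cite{ks,vanwee}, we prescribe a few deep holes and take almost everything far from them as a codeword. Here the holes are chosen so that the pigeonhole principle applies to every partition.

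\begin{proof}[Proof of Theorem~\ref{thm:sub}]
We write words with entries $\pm1$.

\emph{The holes.} Let $r$ be odd. For $z\in\{\pm1\}^r$ with coordinate sum $S$, put $g(z)=\sgn S$ if $|S|\le r/j$, and $g(z)=-\sgn S$ otherwise. Then $g(z)S\le r/j$ for all $z$. For uniformly random $z$,
\[
 \E[g(z)S]\ \ge\ \E|S|-\frac{2j}{r}\,\E[S^2]\ =\ \E|S|-2j .
\]
Fix $r$ so large that this is positive, and put $\gamma=\E[g(z)S]/r$. Then $0<\gamma\le1/j$, and $\E[g(z)z_i]=\gamma$ for each $i$ by symmetry.

Let $m=2^j(r-1)+1$. Take $t$ coordinates of each type $z\in\{\pm1\}^m$, where $t$ is large, so that $n=2^mt$. For $1\le i\le m$, let $c_i$ be the word with entry $z_i$ in the coordinates of type $z$. For each $r$-subset $I$ of $\{1,\dots,m\}$, let $x_I$ be the word with entry $g(z|_I)$ in those coordinates. Put $R=(1-\gamma)n/2$. Then
\[
 d(x_I,c_i)=R\quad(i\in I),\qquad d(x_I,c_i)=n/2\ge R+j\quad(i\notin I).
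\]
In particular the words $x_I$ are distinct, so any two differ in at least $t$ coordinates.

\emph{The code.} Let $C$ consist of $c_1,\dots,c_m$ and all words at distance at least $R+j$ from every $x_I$. The codewords at distance less than $R+j$ from $x_I$ are exactly the $c_i$ with $i\in I$, and $d(x_I,C)=R$. In a partition into at most $2^j$ classes, some $r$ of the words $c_i$ lie in one class. The corresponding $x_I$ is the required word. It remains to show that every word $p$ is within distance $R$ of $C$. Let $x_I$ be a nearest hole to $p$, and put $u=d(p,x_I)$.

\emph{Case $u<j$.} Changing $x_I$ in a coordinate of type $z$ raises its mean distance to the words $c_i$, $i\in I$, by $\frac1r\,g(z|_I)\sum_{i\in I}z_i\le1/j$. So the mean distance from $p$ to these words is less than $R+1$, and one of them is within distance $R$.

\emph{Case $u\ge j$.} Put $\varepsilon=\min(\gamma/2,\,2^{-m-1})$. If $u\ge\varepsilon n$, let $U$ be the set of all coordinates. If $u<\varepsilon n$, let $U$ be the set of coordinates where $p$ and $x_I$ agree. In both cases $|U|\ge(1-\gamma/2)n$, so $2R/|U|\le1-\gamma/2$. Obtain $c$ from $p$ by changing a uniformly random $R$-subset of $U$.

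For every hole $x_{I'}$ with $d(p,x_{I'})\ge\varepsilon n$,
\[
 \E\,d(c,x_{I'})\ \ge\ R+\Bigl(1-\frac{2R}{|U|}\Bigr)d(p,x_{I'})\ \ge\ R+\frac{\gamma\varepsilon n}2 .
\]
The distance $d(c,x_{I'})$ is a constant minus twice a hypergeometric variable, so its variance is at most $n$. The number of holes does not depend on $t$. By Chebyshev's inequality, if $t$ is large enough (independently of $p$), some choice of $c$ is at distance at least $R+j$ from all these holes.

If $u\ge\varepsilon n$, these are all the holes. If $u<\varepsilon n$, every hole other than $x_I$ is at distance at least $t-u\ge\varepsilon n$ from $p$, and $d(c,x_I)=R+u\ge R+j$ by the choice of $U$. So $c\in C$ and $d(p,c)=R$.
\end{proof}

\section{Concluding remarks}

\begin{enumerate}
\item We have not settled the conjecture $K(n+2,R+1)\le K(n,R)$, or its analogue for linear codes. These concern optimal codes, and we make no claim that our examples are optimal. Theorem~\ref{thm:sub} does show that the conjecture cannot be proved by appending two symbols to the words of an arbitrary code.
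\item The known general upper bounds on the norm of a linear code exceed $2R$ by a term linear in $R$ or in the minimum distance~\cite{hou,chll}. The codes $\cC_q$ have excess of order $R^{1/3}$ or more. We do not know whether every binary linear code has a coordinate of norm $(2+o(1))R$ as $R\to\infty$.
\item The least covering radius of an abnormal binary linear code lies between $4$ and $17$, and the least length is at most $40$. It would also be interesting to know whether every binary \emph{linear} code is subnormal.
\end{enumerate}

\end{document}
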